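\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Indecomposable Galois modules of power classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $p$ a prime. We decide when only finitely
many indecomposable $\F_p[G]$-modules occur as direct summands of
$K^\times/K^{\times p}$, as $K/F$ ranges over all Galois extensions with
group $G$. This happens exactly when a Sylow $p$-subgroup of $G$ is cyclic,
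or $p=2$ and it is dihedral, semidihedral or generalized quaternion. In
particular, the known finiteness theorems for cyclic and biquadratic
extensions extend to all $2$-groups of maximal class, and they fail for
triquadratic extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K/F$ be a Galois extension with finite group $G$, and let $p$ be a
prime. This paper concerns the $\F_p[G]$-module
$J(K)=K^\times/K^{\times p}$. For cyclic $p$-extensions of local fields it
was described by Faddeev and Borevich, and for cyclic $p$-extensions of
arbitrary fields in [MS] and [MSS]. Once a Sylow $p$-subgroup of $G$ is
noncyclic, $\F_p[G]$ has infinitely many indecomposable modules. Even so,
Chemotti, Min\'a\v{c}, Schultz and Swallow showed that at most nine of them
occur in the square classes of biquadratic extensions ([CMSS]). For larger
elementary abelian groups there are results under hypotheses on the base
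field, such as freeness of its maximal pro-$p$ Galois group ([HMNST]; see
also [AGKM]). This leaves open whether the finiteness found in [CMSS] holds
for every group and, if it does not, for which groups it holds. To our
knowledge it has not been decided for any noncyclic $p$-group other than
the four-group.

We answer this question for all $G$ and $p$ (Theorems 5.1 and 5.2).
Finiteness holds if and only if a Sylow $p$-subgroup is cyclic, or $p=2$
and it is dihedral, semidihedral or generalized quaternion. Here the
four-group counts as dihedral. By [BD], these are the groups whose modular
representation theory is not wild.

The proof passes through coflasque lattices, using constructions from the
theory of algebraic tori ([EM], [CS]). The related semigroup of stable
classes of tori was studied by Chistov and, for biquadratic splitting
fields, by Kunyavski\u{\i} (see [V]). We prove what we need about lattices
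over noncyclic groups, and claim no priority for the statements that
concern lattices alone. The reduction in Lemma 4.2 is a simple case of the
method of bunches of chains of Nazarova--Roiter and Bondarenko, and the
invariant in Proposition 3.1 is of the kind used in Carlson's rank
varieties.

Section 2 relates power classes to lattices. In section 3 we construct
infinite families for three kinds of small abelian groups, and in section 4
we treat the $2$-groups of maximal class. The main theorems are assembled
in section 5. Section 6 records what they say about extensions of degree
$8$.

\section{Notation and preliminary results}

Throughout, $O$ is the ring of integers of a finite unramified extension of
$\Q_p$, and $k$ is its residue field. An $OG$-{\em lattice} is a finitely
generated $OG$-module that is free over $O$. The Krull--Schmidt theorem
holds for lattices. We write $\bar M=M/pM$, and $C_n$ for the cyclic group
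of order $n$.

A module $M$ is {\em coflasque} if $H^1(H,M)=0$ for every subgroup $H$ of
$G$. Equivalently, $\Ext^1(Q,M)=0$ for every permutation module $Q$.
Permutation lattices are coflasque. Restriction, induction, inflation and
extension of scalars take coflasque lattices to coflasque lattices.

Every finitely generated $\Z_pG$-module $L$ fits into an exact sequence
\begin{equation}\label{hull}
0\to L\to N\to Q\to 0
\end{equation}
with $N$ coflasque and $Q$ a permutation lattice. To construct it, take one
summand $\Z_p[G/H]$ of $Q$ for each subgroup $H$ and each member of a
generating set of $H^1(H,L)=\Ext^1(\Z_p[G/H],L)$, and use these generators
as the extension class.

\begin{Prop}
Let $M_1,M_2,\dots$ be coflasque $\Z_pG$-lattices and let $k_0$ be any
field. Then $G$ acts faithfully, fixing $k_0$, on a purely transcendental
extension $K$ of $k_0$ in such a way that every $\bar M_n$ is a direct
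summand of $J(K)$.
\end{Prop}

\begin{proof}
Choose a lattice $M_n'$ such that $(M_n\oplus M_n')\otimes\Q_p$ is a free
module $\Q_pG^{\,r}$ with $r\ge1$. The intersection $L_n$ of
$M_n\oplus M_n'$ with $\Z[1/p]G^{\,r}$ is a faithful $\Z G$-lattice, and
$L_n\otimes\Z_p=M_n\oplus M_n'$. Let $L=\bigoplus L_n$ and let $K$ be the
fraction field of the group ring $k_0[L]$. This ring is factorial, with
unit group $U=k_0^\times\times L$. Hence $K^\times/U$ is a permutation
module. Since $M_n$ is coflasque, the projection $U\otimes\Z_p\to M_n$
extends to $K^\times\otimes\Z_p$. So $M_n$ is a direct summand of
$K^\times\otimes\Z_p$, and we reduce modulo $p$.
\end{proof}

In the opposite direction we must allow for roots of unity.

\begin{Lem}
Let $K/F$ be Galois with group $G$. Every homomorphism from a finite
$\F_pG$-module $Y$ to $J(K)$ factors through $\bar M$ for some finitely
generated coflasque $\Z_pG$-module $M$ with cyclic torsion subgroup.
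\end{Lem}

\begin{proof}
The module $X=K^\times\otimes_\Z\Z_p$ is coflasque, by Hilbert's Theorem 90
and the flatness of $\Z_p$. Its finite subgroups are cyclic, and
$\bar X=J(K)$. Since $Y$ is finitely presented, the given map factors
through $\bar L$ for some finitely generated submodule $L$ of $X$. Let $M$
be the middle term of \eqref{hull}. It has the same torsion as $L$, and the
inclusion $L\to X$ extends to $M$ because $\Ext^1(Q,X)=0$.
\end{proof}

\begin{Lem}
Let $P$ be a $p$-group with only finitely many indecomposable coflasque
$\Z_pP$-lattices. There is a number $d$ such that, for every finitely
generated coflasque $\Z_pP$-module $M$ with cyclic torsion subgroup, the
indecomposable summands of $\bar M$ have dimension at most $d$.
\end{Lem}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $P$. We use twice the
following fact: given $n$ elements of a $\Z_p$-module with $r$ generators,
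a matrix in $\GL_n(\Z_p)$ transforms all but at most $r$ of them into zero.

Let $X_1,\dots,X_t$ be the indecomposable coflasque lattices, let $\mu$ be
the torsion subgroup of $M$, and put $L=M/\mu$. The group $H^1(H,L)$ embeds
in $H^2(H,\mu)$, so it has a bounded number of generators. In \eqref{hull}
we may therefore take $Q$ of bounded rank, and then
$N=\bigoplus X_j^{n_j}$. The groups $\Hom(X_j,Q)$ have bounded rank. After
an automorphism of $N$, all but a bounded number of its summands map to
zero in $Q$. Thus $L=L_0\oplus N_0$, where $L_0$ has bounded rank and $N_0$
is a sum of copies of the $X_j$.

The groups $\Ext^1(X_j,\mu)$ also have a bounded number of generators.
After an automorphism of $N_0$, the extension $M$ splits over all but a
bounded number of summands of $N_0$. So $M$ is the direct sum of copies of
the $X_j$ and one module with a bounded number of generators over $\Z_p$.
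\end{proof}

\section{The groups $C_p\times C_p$, $C_2\times C_2\times C_2$ and
$C_4\times C_2$}

We say that $G$ {\em has an infinite family} if there are coflasque
$OG$-lattices $M$ of one fixed rank, with $O$ allowed to vary, for which
the modules $\bar M\otimes_k\bar\F_p$ fall into infinitely many isomorphism
classes.

\begin{Prop}
The group $C_p\times C_p$ for odd $p$, and the group
$C_2\times C_2\times C_2$ for $p=2$, have infinite families.
\end{Prop}

\begin{proof}
Let $g_1,\dots,g_r$ be a basis of $G$ and let $\zeta:G\to(k,+)$ be an
injective homomorphism. Let $W=ka\oplus kb$, with $ga=a+\zeta(g)b$ and
$gb=b$. Define $M$ as the kernel of the surjection
\[ O\oplus OG\to W,\qquad (n,\rho)\mapsto \rho a-nb. \]
For $H\ne1$ we have $W^H=kb$, which is the image of the summand $O$. Hence
$M$ is coflasque. Its rank is $|G|+1$.

Let $I$ be the augmentation ideal of $OG$, and let $\theta:I\to k$ be the
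linear map with $\theta(g-1)=\zeta(g)$. It vanishes on $I^2$. For
$\rho\in I$, a pair $(n,\rho)$ lies in $M$ if and only if
$\bar n=\theta(\rho)$. Let $e,f\in\bar M$ be the classes of $(p,0)$ and
$(0,p)$. They span the kernel of the surjection
$\bar M\to\bar I\subset kG$, the element $e$ is fixed by $G$, and
\begin{equation}\label{carry}
(0,p\rho)\equiv-\theta(\rho)e \pmod{pM}\qquad(\rho\in I).
\end{equation}

Let $u=\sum\mu_i(g_i-1)\in kG$ be nonzero, where we may enlarge $k$ at
will. Lift the $\mu_i$ to obtain $\tilde u\in I$. Put
\[ \alpha(u)=\sum\mu_i\zeta(g_i),\qquad \beta(u)=\sum\mu_i^p\zeta(g_i). \]
Let $v\in\bar M$ be the class of an element $(n,\tilde u)$ of $M$. Since
$(g_i-1)^p\equiv-p(g_i-1)$ modulo $pI^2$, formula \eqref{carry} gives
\[ uf=-\alpha(u)e,\qquad u^{p-1}v=\beta(u)e. \]
Over $k[u]$, the module $\bar I$ is the sum of $uk[u]$ and a free module of
rank $|G|/p-1$. So $\bar M$ is the sum of a free module of that rank and
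the $k[u]$-module generated by $e,f,v$. Therefore $u^{p-1}$ has rank
$|G|/p$ on $\bar M$, except that the rank drops by one when $\beta(u)=0$
for odd $p$, and when $\alpha(u)=\beta(u)=0$ for $p=2$. The locus where it
drops is an invariant of $\bar M\otimes_k\bar\F_p$.

For odd $p$, take $(\zeta(g_1),\zeta(g_2))=(1,t^p)$ with $t\notin\F_p$. The
locus is the single projective point $(-t:1)$. For $p=2$, take the values
$(1,t^2,t^4)$ with $t\notin\F_4$. The locus is the single point
$(t^3:t+t^2:1)$. In both cases infinitely many points arise as $t$ varies
in $\bar\F_p$.
\end{proof}

\begin{Prop}
The group $C_4\times C_2$ has an infinite family for $p=2$.
\end{Prop}

\begin{proof}
Let $\sigma,\tau$ be generators of orders $4$ and $2$. Put $z=\sigma^2$,
$x=\sigma-1$ and $y=\tau-1$. Let
\[ A=O[G/\langle z,\tau\rangle]\,e\ \oplus\ O[G/\langle z\rangle]\,f. \]
Let $G$ act on $O[i]^2$, where $i^2=-1$, with $\sigma$ acting as $i$ and
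$\tau$ as $\operatorname{diag}(1,-1)$. Fix $\mu\in O$ with $\bar\mu\ne0,1$.
In $\frac12A\oplus O[i]^2$ consider
\[ m_1=\bigl(\tfrac12(e+xf);\,1,\,1\bigr),\qquad
   m_2=\bigl(\tfrac12(\mu xe+yf);\,0,\,1+i\bigr). \]
Using $x^2=-2x$ on $A$, one checks that
\begin{align*}
(1+z)m_1&=e+xf, & ym_1&=xm_2+\mu xe,\\
(1+z)m_2&=\mu xe+yf, & (1+\tau)m_2&=\mu xe.
\end{align*}
So $A,m_1,\sigma m_1,m_2,\sigma m_2$ span an $OG$-lattice $M$ of rank $10$,
and $M^z=A$. Modulo $2$ we have $1+z=x^2$. The relations show that $\bar M$
has the basis $x^jm_1$, $x^jm_2$ $(0\le j\le3)$, $f$, $xf$, that $x^2f=0$,
and that
\begin{equation}\label{yact}
ym_1=xm_2+\bar\mu x^3m_1,\quad ym_2=\bar\mu x^3m_1,\quad
yf=x^2m_2+\bar\mu x^3m_1.
\end{equation}

Each involution $g\in\{z,\tau,\tau z\}$ has trace $2$ on $M$. On $\bar M$
the element $1+g$ is a unit multiple of $x^2$, $y$ or $y+x^2$, and each of
these has rank $4$ because $\bar\mu\ne0,1$. A lattice for
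$\langle g\rangle$ is a sum of trivial, sign and free lattices. It follows
that $M$ has four free summands, two trivial summands and no sign summand,
so $H^1(\langle g\rangle,M)=0$. Every subgroup $H$ of order at least $4$
contains $z$, and then $H^1(H,M)=H^1(H/\langle z\rangle,A)=0$. Thus $M$ is
coflasque.

It remains to recover $\bar\mu$ from $\bar M$. The subspace $xy\bar M$ is
spanned by $x^2m_2$ and $x^3m_2$. Suppose that $yv=xv'$, and let $a$ be the
coefficient of the basis vector $m_1$ in $v$. Comparing the coefficients of
$xm_1$, $xm_2$ and $xf$ shows that $v'\equiv am_2$ modulo $x\bar M$. By
\eqref{yact},
\[ yv'\equiv\bar\mu\,x^3v\pmod{xy\bar M}. \]
The pair $v=m_1$, $v'=m_2+\bar\mu x^2m_1$ satisfies $yv=xv'$ and
$x^3v\notin xy\bar M$. Hence $\bar\mu$ is an isomorphism invariant, also
after extension of scalars.
\end{proof}

\section{The dihedral, semidihedral and quaternion groups}

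In this section $p=2$ and $O=\Z_2[\omega]$, where $\omega$ is a primitive
cube root of unity. Thus $k=\F_4$. For an element $u$ of a group algebra
over $k$ with $u^2=0$, and a lattice $M$, put
\[ H(u,M)=\ker(u|_{\bar M})/u\bar M. \]
If $s$ is an involution and $M$ is coflasque, then
$H(1+s,M)=\hat H^0(\langle s\rangle,M)$.

We shall build lattices for a group from lattices for its quotient by a
central involution. The following definition isolates what the induction
needs.

\begin{Def}
Let $D$ be a $2$-group, and let $F_1,\dots,F_r$ be $O$-linear functors from
coflasque $OD$-lattices to finite-dimensional $k$-spaces. An {\em ordered
list} for these functors is a finite family $\cL$ of coflasque lattices,
including $OD$, together with a basis of $F_jX$ for each $X\in\cL$ and each
$j$. These basis vectors are called the {\em ends} of $X$ of type $j$. We
require the following.
\begin{enumerate}
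\item[(a)] For each coflasque lattice $A$ there is a coflasque lattice $L$
such that $A\oplus L$ is a direct sum of members of $\cL$.
\item[(b)] Each $X\in\cL$ has at most two ends in all.
\item[(c)] If $x\in F_jX$ and $y\in F_jY$ are distinct ends of the same
type, then $x\to y$ or $y\to x$. Here $x\to y$ means that some homomorphism
$X\to Y$ takes $x$ to $y$ and takes the other end of $X$, if there is one,
to zero.
\end{enumerate}
\end{Def}

\begin{Lem}
Let $A$ be a direct sum of members of an ordered list, and let
$U_j\subseteq F_jA$ be subspaces. Some automorphism of $A$ carries every
$U_j$ to a subspace spanned by ends of the summands.
\end{Lem}

\begin{proof}
The relation $\to$ is transitive. So the ends of each type can be totally
ordered in such a way that $x>y$ implies $x\to y$. Write
$A=\bigoplus X^{n_X}$. Then $F_jA$ is the sum of the spaces
$x\otimes k^{n_X}$, where $x\in F_jX$ runs over the ends of type $j$. The
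image of $\End A$ in $\prod_j\End(F_jA)$ contains every tuple of strictly
block triangular maps. Since $\End A$ is semilocal, every tuple of block
unitriangular maps is induced by an automorphism of $A$.

Such a map carries $U_j$ to its associated graded space. So we may assume
that $U_j=\bigoplus_x x\otimes U_x$, with $U_x\subseteq k^{n_X}$. By (b),
each $k^{n_X}$ now carries at most two subspaces. An element of
$\GL_{n_X}(O)$ makes both of them coordinate subspaces.
\end{proof}

Now let $G=\langle c,s\rangle$ be dihedral, semidihedral or generalized
quaternion of order $4m$, with $c$ of order $2m$. We allow $m=1$, when $G$
is the four-group. Put
\[ z=c^m,\quad s_1=s,\quad s_2=cs,\quad D=G/\langle z\rangle,\quad
   \Gamma=OG/(1+z). \]
For $m\ge2$ put $w=c^{m/2}$; in this case $D$ is dihedral. Elements of $G$
and their images in $D$ are denoted by the same letters. We define two
$\Gamma$-lattices $B_1,B_2$ of rank $m$ and two elements $u_1,u_2\in kD$.

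If $s_i^2=1$, let $B_i$ be induced from the rank one lattice for
$\langle s_i,z\rangle$ on which $s_i=1$ and $z=-1$. Put $u_i=1+s_i$.

If $s_i^2=z$, then $\langle s_i,w\rangle$ is a quaternion group of order
$8$. It acts on $O[w]/(w^2+1)$, with $w$ acting by multiplication and
\[ s_i(a+bw)=(\omega^2+\omega w)(a-bw). \]
Let $B_i$ be induced from this lattice, and put $u_i=(1+s_i)+\omega(1+w)$.

In both cases $\bar B_i\cong kD/kDu_i$. Hence, for an $OD$-lattice $A$, the
space of homomorphisms $\bar B_i\to\bar A$ modulo those that factor through
a projective $kD$-module is
\[ F_iA:=H(u_i,A). \]

\begin{Lem}
The indecomposable $\Gamma$-lattices are $\Gamma$, $B_1$ and $B_2$. If
$s_i^2=1$, then $\hat H^0(\langle s_i\rangle,-)$ vanishes on $\Gamma$ and
$B_{3-i}$, and on $B_i$ it is one-dimensional, spanned by the standard
generator.
\end{Lem}

\begin{proof}
For $m=1$ we have $\Gamma\cong OC_2$, and the assertions are clear. Let
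$m\ge2$.

First, $H(u_i,B_i)\ne0$ because $\bar B_i$ is not projective. On the other
hand $H(u_i,B_{3-i})=0$. For $m=2$ this holds because $u_1,u_2$ are
independent modulo the square of the radical of $kD$. For $m\ge4$, the
four-group $\langle s_i,w\rangle\subset D$ meets each conjugate of
$\langle s_{3-i},w\rangle$ in $\langle w\rangle$, so $\bar B_{3-i}$ is free
over it by Mackey's formula. In particular $B_1\not\cong B_2$. If
$s_i^2=1$ and $b$ is the standard generator, then over
$\langle s_i\rangle$ the lattice $B_i$ is the sum of the trivial lattice
$Ob$, the sign lattice $Owb$ and a free lattice. The lattices $\Gamma$ and
$B_{3-i}$ are free over $\langle s_i\rangle$. This proves the second
assertion.

We have $\Gamma=S\oplus Ss$, where $S=O[\xi]$ and $\xi$, the image of $c$,
is a primitive $2m$-th root of unity. Thus $\Gamma$ is a quaternion order
over the fixed ring $S_0$ of $s$. The different of the totally ramified
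extension $S/S_0$ is generated by $\xi\pm\xi^{-1}$, which has valuation
$2$. So the reduced discriminant of $\Gamma$ has valuation $2$ in $S_0$.

The order $\Gamma$ is local, and it is Gorenstein, being a twisted group
ring of $D$. By the rejection lemma of Drozd and Kirichenko ([DK]), all
indecomposable $\Gamma$-lattices other than $\Gamma$ are lattices over one
strictly larger order. The reduced discriminant of that order has valuation
at most $1$, so it is hereditary. A hereditary order in a quaternion
algebra over a local field has at most two indecomposable lattices ([R],
\S39). Since $B_1$ and $B_2$ have rank one over $S$, they are these two.
\end{proof}

An $OG$-lattice $M$ determines the $OD$-lattice $A=M^z$, the
$\Gamma$-lattice $B=M/A$, and the $kD$-homomorphism
$\varphi:\bar B\to\bar A$ induced by $1+z$. The map
$v\mapsto((1+z)v,\,v+A)$ identifies $M$ with
\[ \{(a,b)\in A\times B:\ \bar a=\varphi(\bar b)\}. \]
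Every triple $(A,B,\varphi)$ arises in this way. Homomorphisms of lattices
correspond to pairs $(\alpha,\beta)$ with
$\bar\alpha\varphi=\varphi'\bar\beta$. Write
$B=\Gamma^{n_0}\oplus B_1^{n_1}\oplus B_2^{n_2}$. Modulo maps that factor
through a projective module, $\varphi$ amounts to two linear maps
\[ \varphi_i:k^{n_i}\to F_iA\qquad(i=1,2). \]
We write $U_i(M)$ for the image of $\varphi_i$.

\begin{Lem}
Let $M$ and $M'$ correspond to $(A,B,\varphi)$ and $(A',B',\varphi')$.
\begin{enumerate}
\item $M$ is coflasque if and only if $A$ is coflasque, $\varphi$ is
injective, and $\varphi_i$ is injective whenever $s_i^2=1$.
\item Suppose that $\varphi$ is injective and that $\alpha:A\to A'$ carries
$U_i(M)$ into $U_i(M')$ for $i=1,2$. Then some homomorphism $M\to M'$
induces the same maps $F_iA\to F_iA'$ as $\alpha$.
\item Suppose that $A=A'$ and $B=B'$, that $\varphi$ and $\varphi'$ are
injective, and that $\varphi_i=\varphi_i'$ for $i=1,2$. Then
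$M\oplus P\cong M'\oplus P$ for some free $OD$-lattice $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1). The description of $M$ gives $H^1(\langle z\rangle,M)=\ker\varphi$. If
this vanishes, then $H^1(H,M)=H^1(H/\langle z\rangle,A)$ for every subgroup
$H$ containing $z$. Every other nontrivial subgroup is conjugate to some
$\langle s_iz\rangle$ with $s_i^2=1$. By Lemma 4.3,
\[ \hat H^{-1}(\langle s_iz\rangle,B)=\hat H^0(\langle s_i\rangle,B)
   =k^{n_i}. \]
Suppose that $A$ is coflasque. If $s_ib=b$, lift $\varphi(\bar b)$ to an
$s_i$-fixed element $a\in A$. Then $(1+s_iz)(a,b)=(2a,0)$, which is the
element $a$ of $A=M^z$. So the connecting map into
$\hat H^0(\langle s_iz\rangle,A)=F_iA$ is $\varphi_i$, and
$H^1(\langle s_iz\rangle,M)=\ker\varphi_i$.

For the other parts, let $P$ be a free $OD$-lattice. Maps $\bar P\to\bar A$
and $\bar A\to\bar P$ lift to maps of lattices. Moreover $\bar P$ is an
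injective module. So if $\varphi$ is injective, every map
$\delta:\bar B\to\bar P$ equals $\bar\eta\varphi$ for some $\eta:A\to P$.

(2). Choose $\beta:B\to B'$, given by matrices over $O$ on the summands
$B_i^{n_i}$, such that $\bar\alpha\varphi-\varphi'\bar\beta$ factors
through some $\bar P$. This difference is then
$\bar\gamma\bar\eta\varphi$, with $\gamma:P\to A'$. The pair
$(\alpha-\gamma\eta,\beta)$ is the required homomorphism.

(3). Write $\varphi'=\varphi+\bar\gamma\delta$ with
$\delta:\bar B\to\bar P$. Triangular automorphisms of $A\oplus P$ carry the
map $(\varphi,0)$ successively to $(\varphi,\delta)$, $(\varphi',\delta)$
and $(\varphi',0)$.
\end{proof}

Suppose that $\cL$ is an ordered list of $OD$-lattices for $F_1,F_2$. Let
$X\in\cL$ and let $\Sigma$ be a set of ends of $X$. Choose a lattice
$M(X,\Sigma)$ with triple $(X\oplus P,B,\varphi)$, where $P$ is free, $B$
has one summand $B_i$ for each end of type $i$ in $\Sigma$, the maps
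$\varphi_i$ take the basis vectors to these ends, and $\varphi$ is
injective. This is possible because $\bar B$ embeds in a free $kD$-module.
We take $M(X,\emptyset)=X$. Choose also lattices $N_1,N_2$ with triples
$(P,B_i,\varphi)$, where $P$ is free and $\varphi$ is injective.

\begin{Prop}
For every coflasque $OG$-lattice $M$ there is a coflasque $OD$-lattice $L$
such that $M\oplus L$ is a direct sum of copies of $OG$, $N_1$, $N_2$ and
the lattices $M(X,\Sigma)$. If $G$ is dihedral, then $N_1$ and $N_2$ are
not needed, and all $M(X,\Sigma)$ are coflasque.
\end{Prop}

\begin{proof}
After adding a coflasque $OD$-lattice to $M$, we may assume that $A$ is a
sum of members of $\cL$. Apply Lemma 4.2 to the subspaces $U_i(M)$, and
then change bases in the $B_i^{n_i}$. We may then assume that $\varphi_i$
takes some basis vectors to distinct ends of summands of $A$, and the
others to zero. The matching direct sum of lattices $M(X,\Sigma)$, $N_i$
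and $OG$ has the same $B$ and the same $\varphi_i$ as $M$, and its lattice
of $z$-invariants is $A\oplus P$ with $P$ free. Apply Lemma 4.4(3) to this
sum and $M\oplus P$. The last statement follows from Lemma 4.4(1).
\end{proof}

We next examine the four-group $V=\{1,h_1,h_2,h_3\}$. By a {\em point} of
$V$ we mean a nonzero element $u=\mu_1(1+h_1)+\mu_2(1+h_2)$ of $kV$, taken
up to multiplication by units. The elements $1+h_j$ give three of the five
points. Let $e_j$ be the standard generator of
$O[V/\langle h_j\rangle]$, let $n_j$ be the sum of its two conjugates, and
put
\[ R=\Bigl(\bigoplus_{j=1}^3O[V/\langle h_j\rangle]\Bigr)\Big/
   O(n_1+n_2+n_3). \]
On $\bar R$ we have $ue_j=\nu_jn_j$, where
$(\nu_1,\nu_2,\nu_3)=(\mu_2,\mu_1,\mu_1+\mu_2)$. So $\bar R$ is the
indecomposable five-dimensional module $\Omega^2k$, the space $u\bar R$ is
spanned by the $n_j$, and $H(u,R)$ has the basis vector
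\[ r_u=\nu_2\nu_3e_1+\nu_1\nu_3e_2+\nu_1\nu_2e_3. \]
A homomorphism $R\to O$ is given by $e_j\mapsto a_j$ with $a_1+a_2+a_3=0$.
It takes $r_u$ to $\bar a_1\nu_2^2+\bar a_2\nu_1^2$. Consequently
\begin{equation}\label{pencil}
\text{its values on $r_u$ and $r_{u'}$ can be prescribed, for points
$u\ne u'$.}
\end{equation}
The space $H(u,O[V/\langle h_j\rangle])$ has the basis $e_j,n_j$ if $u$ is
the point $1+h_j$, and is zero otherwise.

\begin{Lem}
The indecomposable coflasque $OV$-lattices are $O$, $OV$, $R$ and the three
lattices $O[V/\langle h_j\rangle]$. For any two distinct points $u,u'$ they
form an ordered list for $H(u,-)$ and $H(u',-)$.
\end{Lem}

\begin{proof}
Take $m=1$ and $(h_1,h_2,h_3)=(s_1,s_2,z)$. The lattices $O$ and $OD$ form
an ordered list for $D=C_2$, in which $O$ has one end of each type. For the
four lattices $M(O,\Sigma)$ we may take $O$, $O[V/\langle h_1\rangle]$,
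$O[V/\langle h_2\rangle]$ and $R$. Indeed $R^z=On_1\oplus ODe_3$ and
$R/R^z=B_1\oplus B_2$, with $\varphi(e_1)=n_1$ and $\varphi(e_2)=n_1+n_3$.
Proposition 4.5 now gives the first assertion.

Condition (b) holds by the computations above. For (c), statement
\eqref{pencil} gives $r_u\to1$, where $1\in H(u,O)$. If $u$ is the point
$1+h_j$, the evident maps $O[V/\langle h_j\rangle]\to R$ and
$O\to O[V/\langle h_j\rangle]$ extend this to a chain
$e_j\to r_u\to1\to n_j$. The same applies to $u'$.
\end{proof}

For the next two results let $G$ be dihedral of order at least $8$. Let
$V_i=\langle s_i,z\rangle$, choose $\lambda_i\in\{0,\omega\}$, and put
\[ v_i=(1+s_i)+\lambda_i(1+z),\qquad E_iM=H(v_i,M). \]
Let $E_i^0M\subseteq E_iM$ be the image of $M^{V_i}$, and let
$E_i^1=E_i/E_i^0$.

\begin{Lem}
If there is an ordered list for the four functors
$E_1^0,E_1^1,E_2^0,E_2^1$, then there is one for $E_1,E_2$.
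\end{Lem}

\begin{proof}
Let $M,M'$ be coflasque. We claim that every linear map
$E_iM\to E_iM'$ that kills $E_i^0M$ and has values in $E_i^0M'$ is induced
by a $G$-homomorphism that acts as zero on $E_{3-i}$. The lemma follows
from this. Indeed, lift the ends from $E_i^1X$ to $E_iX$. The claim gives
$x\to y$ whenever $x$ is such a lift and $y$ lies in some $E_i^0Y$. It also
removes the off-diagonal terms from the homomorphisms that the given list
provides.

To prove the claim, we may take $i=1$ and a map of rank one. Let $v_1'$ be
the point $(1+s)+(\lambda_1+1)(1+z)$ of $V_1$. Decompose $M$ over $V_1$ by
Lemma 4.6. Every functional on $E_1^1M$ is induced by a $V_1$-homomorphism
$M\to O$ that acts as zero on $H(v_1',-)$. To see this, use \eqref{pencil}
on the summands $R$ and, if $\lambda_1=0$, a multiple of the augmentation
on the summands $O[V_1/\langle s\rangle]$. Composing with a
$V_1$-homomorphism $O\to M'$, we obtain a $V_1$-homomorphism $f$ that
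induces the given map on $E_1$ and zero on $H(v_1',-)$.

The transfer $\sum_{j\bmod m}c^jfc^{-j}$ is a $G$-homomorphism.
Conjugation by $s_1$ permutes its terms by $j\mapsto-j$. The sum of two
terms that are exchanged factors through a lattice induced from
$\langle z\rangle$ to $V_1$, so it acts as zero on $E_1$. The remaining
terms are $f$ and $wfw^{-1}$. The second acts as zero on $E_1$, because
$w^{-1}v_1w$ is the point $v_1'$. Conjugation by $s_2$ permutes the terms
by $j\mapsto1-j$, without fixed points, so the transfer acts as zero on
$E_2$.
\end{proof}

\begin{Prop}
For all $\lambda_1,\lambda_2\in\{0,\omega\}$ there is an ordered list of
$OG$-lattices for $E_1,E_2$.
\end{Prop}

\begin{proof}
First let $\lambda_1=\lambda_2=0$. By induction on $|G|$, starting from
Lemma 4.6, there is an ordered list $\cL$ of $OD$-lattices for the functors
$F_i=H(1+s_i,-)$. Let $M$ be a coflasque $OG$-lattice. The Tate cohomology
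of $\langle s_i\rangle$ gives an exact sequence
\[ \hat H^0(\langle s_iz\rangle,B)\to F_iA\to E_iM\to
   \hat H^0(\langle s_i\rangle,B)\to0, \]
in which the image of $F_iA$ is $E_i^0M$. As in the proof of Lemma 4.4(1),
$\varphi$ identifies the last term with $U_i(M)$, and $\varphi$ induces the
first map. Since $ws_iw^{-1}=s_iz$, the image of the first map is
$wU_i(M)$. Now $w$ is central in $D$, so it acts as a natural automorphism
of $F_i$. We obtain natural isomorphisms
\[ E_i^1M\cong U_i(M),\qquad E_i^0M\cong F_iA/U_i(M). \]

For $M=M(X,\Sigma)$, the ends of $X$ in $\Sigma$ thus give bases of the
$E_i^1M$, and the other ends of $X$ give bases of the $E_i^0M$. We check
that $OG$ and the $M(X,\Sigma)$ form an ordered list for these four
functors. Condition (a) is Proposition 4.5, and (b) is inherited from
$\cL$. For (c), take distinct ends of the same type, say $x$ on
$M(X,\Sigma)$ and $y$ on $M(Y,\Sigma')$. Then $x\in\Sigma$ if and only if
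$y\in\Sigma'$. There are two cases.
\begin{itemize}
\item If $x$ and $y$ are distinct as ends in $\cL$, we may assume that
$x\to y$ by means of some $\alpha:X\to Y$.
\item Otherwise $X=Y$, and we may assume that $\Sigma'=\Sigma\cup\{x'\}$,
where $x'\notin\Sigma$ is the other end of $X$. Let $\alpha$ be the
identity.
\end{itemize}
In both cases $\alpha$ carries the span of $\Sigma$ into the span of
$\Sigma'$. The homomorphism given by Lemma 4.4(2) takes $x$ to $y$ and the
other end to zero. Lemma 4.7 now gives an ordered list $\cL'$ for the
functors $\Phi_i=H(1+s_i,-)$ on $OG$-lattices.

Now let the $\lambda_i$ be arbitrary. Every subfunctor of $\Phi_i$ is
spanned by ends on each member of $\cL'$. Indeed, if a member has two ends
of type $i$, with $x\to y$, then $ky$ is the only line that can be stable
under its endomorphisms. It follows that $\cL'$ is an ordered list for any
collection of successive quotients taken from a filtration of $\Phi_1$ and
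a filtration of $\Phi_2$. By Lemma 4.7 it suffices to exhibit $E_i^0$ and
$E_i^1$ as two such quotients of $\Phi_i$.

This is clear if $\lambda_i=0$. For $\lambda_i=\omega$, let $\Phi_i^0M$ be
the image of $M^{V_i}$ in $\Phi_iM$, and consider the filtration
\[ \Phi_i\supseteq\ker(1+z)\supseteq\Phi_i^0\supseteq\im(1+z)\supseteq0 \]
of functors on coflasque $OV_i$-lattices. Evaluate these on the six
lattices of Lemma 4.6. Both $E_i^1$ and $\ker(1+z)/\Phi_i^0$ are
one-dimensional on $R$ and zero on the other five. Both $E_i^0$ and
$\Phi_i^0/\im(1+z)$ are one-dimensional on $O$ and zero on the other five.
Since $R$ and $O$ have local endomorphism rings, these values determine the
functors up to isomorphism.
\end{proof}

\begin{Thm}
If $G$ is a dihedral, semidihedral or generalized quaternion $2$-group,
there are only finitely many indecomposable coflasque $\Z_2G$-lattices.
\end{Thm}

\begin{proof}
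We first work over $O$. The case $m=1$ is Lemma 4.6. For $m\ge2$ there is
an ordered list of $OD$-lattices for $F_1,F_2$. This follows from Lemma 4.6
if $m=2$. If $m\ge4$, it follows from Proposition 4.8 applied to $D$, whose
centre is $\langle w\rangle$. By Proposition 4.5 and the Krull--Schmidt
theorem, there are only finitely many indecomposable coflasque
$OG$-lattices. Finally, if $M$ is a coflasque $\Z_2G$-lattice, then
$M\otimes O$ is a coflasque $OG$-lattice, and it is isomorphic to
$M\oplus M$ over $\Z_2G$.
\end{proof}

\section{Main theorems}

Let $G$ be a finite group, let $p$ be a prime, and let $P$ be a Sylow
$p$-subgroup of $G$.

\begin{Thm}
Suppose that $P$ is cyclic, or that $p=2$ and $P$ is dihedral, semidihedral
or generalized quaternion. Then there is a finite set $\mathcal T$ of
finite $\F_pG$-modules such that, for every Galois extension $K/F$ with
group $G$, the module $J(K)$ is a direct sum of copies of members of
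$\mathcal T$.
\end{Thm}

\begin{proof}
There are only finitely many indecomposable coflasque $\Z_pP$-lattices. For
noncyclic $P$ this is Theorem 4.9. For cyclic $P$, every coflasque
$\Z_pP$-lattice is a permutation lattice ([TW]; compare [EM]). Let $d$ be
as in Lemma 2.3. Let $\mathcal T$ consist of the finitely many
indecomposable $\F_pG$-modules of dimension at most $d\,[G:P]$, and let $T$
be their direct sum.

Let $M$ be a module as in Lemma 2.2. Then $\bar M$ is a summand of the
module induced from its restriction to $P$, so it is a sum of members of
$\mathcal T$. Hence every homomorphism from a finite module to $J(K)$
lifts along the evaluation map
\[ T^{(\Lambda)}\to J(K),\qquad \Lambda=\Hom_G(T,J(K)). \]
In other words, this map is a pure epimorphism. Since $T$ is finite,
$T^{(\Lambda)}$ is $\Sigma$-pure-injective, so its pure submodules are
direct summands ([P], \S4.4). Thus $J(K)$ is a summand of $T^{(\Lambda)}$.
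By the Crawley--J\'onsson--Warfield theorem ([AF], \S26), it is a direct
sum of copies of members of $\mathcal T$.
\end{proof}

\begin{Thm}
Suppose that $P$ is not one of the groups in Theorem 5.1, and let $k_0$ be
any field. Then there is a Galois extension $K/F$ with group $G$ and with
$k_0\subseteq F$ such that $J(K)$ has finite indecomposable direct summands
of arbitrarily large dimension.
\end{Thm}

\begin{proof}
If $p$ is odd, $P$ maps onto $C_p\times C_p$. Let $p=2$. By a theorem of
Taussky, a noncyclic $2$-group whose abelianization has order $4$ is
dihedral, semidihedral or generalized quaternion ([G], Theorem 5.4.5). So
the abelianization of $P$ is noncyclic of order at least $8$, and $P$ maps
onto $C_2\times C_2\times C_2$ or $C_4\times C_2$.

By Propositions 3.1 and 3.2 and inflation, $P$ has an infinite family
$L_1,L_2,\dots$. Regard $L_n$ as a $\Z_pP$-lattice, and let $M_n$ be the
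induced $\Z_pG$-lattice, which is coflasque. Apply Proposition 2.1 to the
$M_n$, and let $F=K^G$.

Suppose that the indecomposable summands of the $\bar M_n$ had bounded
dimension. They would then lie in finitely many isomorphism classes, and so
would the indecomposable summands of the $\bar\F_pP$-modules
$\bar M_n\otimes_{\F_p}\bar\F_p$. But $\bar L_n\otimes_k\bar\F_p$ is a
summand of the latter module, and its dimension does not depend on $n$.
Hence the modules $\bar L_n\otimes_k\bar\F_p$ would lie in finitely many
isomorphism classes, a contradiction.
\end{proof}

Theorem 5.1 makes no assumption on the characteristic or on roots of unity.
In Theorem 5.2 we may take $k_0=\mathbb C$, so the failure of finiteness
persists when all roots of unity are present.

\section{The case $|G|=8$}

The groups of order $8$ are the smallest ones for which both alternatives
occur.

\begin{Cor}
Let $K/F$ range over the Galois extensions with a given group $G$ of order
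$8$.
\begin{enumerate}
\item If $G$ is cyclic, dihedral or quaternion, the modules
$K^\times/K^{\times2}$ are direct sums of indecomposable modules from one
finite set.
\item If $G$ is $C_4\times C_2$ or $C_2\times C_2\times C_2$, infinitely
many nonisomorphic indecomposable summands occur, already for a single
extension $K/F$.
\end{enumerate}
\end{Cor}

For the two nonabelian groups, the lattices of section 4 can be read off
from Lemma 4.6. In the dihedral case, the lattices $O$, $R$ and two of the
$O[V/\langle h_j\rangle]$ have two ends each, and the other two lattices
have none. Together with $OG$ this gives $19$ lattices. In the quaternion
case only $O$ and $R$ have ends, and together with $OG$, $N_1$ and $N_2$ we
obtain $15$ lattices. Roots of unity in $K$ can contribute further summands
to $K^\times/K^{\times2}$. Lemma 2.3 bounds their dimension, but we have
not listed them.

\end{document}
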